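# Deciding twin-width at most 3 is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphs of twin-width at most 1 can be recognized in polynomial time, whereas recognizing graphs of twin-width at most 4 is NP-complete [Bergé, Bonnet, Déprés, ICALP '22]. The two intermediate values have remained open. We show that deciding whether a graph has twin-width at most 3 is NP-complete, even when a 4-sequence is part of the input. The reduction builds on the cycle of half-graphs with which Bonnet, Kim, Reinald, Thomassé, and Watrigant ruled out polynomial kernels on graphs of bounded twin-width. We read each row of this cycle as a circular system of precedence constraints between contractions, and let it encode a clause.

## 1 Introduction

Twin-width, introduced by Bonnet, Kim, Thomassé, and Watrigant [8], is defined by a merging process. Start with the partition of the vertex set of a graph $G$ into singletons, and repeatedly replace two parts by their union until one part is left. At each stage, join two parts by a *red edge* if $G$ has both an edge and a non-edge between them. The process is a *$d$-sequence* if no part is ever incident to more than $d$ red edges. The *twin-width* $\mathrm{tww}(G)$ is the least $d$ for which $G$ has a $d$-sequence.

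Such sequences are useful. First-order model checking is fixed-parameter tractable on graphs given with an $O(1)$-sequence [8], and $k$-Independent Set and $k$-Dominating Set then have single-exponential algorithms [6]. These algorithms take the sequence as input, which raises the question of when an optimal one can be found.

For the two smallest values the answer is positive. The graphs of twin-width 0 are the cographs, which are recognized in linear time [10]. Bonnet, Kim, Reinald, Thomassé, and Watrigant [7] gave a polynomial-time algorithm for twin-width at most 1, and Ahn et al. [1] later gave a linear-time one. In the other direction, Bergé, Bonnet, and Déprés [2] proved that deciding twin-width at most 4 is NP-complete.

Recent work has shown that graphs of twin-width at most 2 are highly structured. They have bounded treewidth when they exclude a biclique as a subgraph [3], bounded rank-width when they exclude a semi-induced half-graph [11], and bounded mim-width in general [5]. Much less is understood about twin-width 3. The complexity of recognition for the values 2 and 3 is recorded as open in [11]; see also [4].

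**Our results.** We settle the value 3.

**Theorem 1.** *Deciding whether a graph has twin-width at most 3 is NP-complete, even if a 4-sequence of the graph is given.*

The hardness comes from the following reduction. A CNF formula is *monotone* if each clause has only positive literals or only negative literals.

**Theorem 2.** *Given a monotone formula $\varphi$ with $n$ variables and $k$ clauses, one can compute in polynomial time a graph $G$ on $O(n(n+k))$ vertices and a 4-sequence of $G$, such that $\mathrm{tww}(G)=3$ if $\varphi$ is satisfiable and $\mathrm{tww}(G)=4$ otherwise.*

| $d$ | Deciding $\mathrm{tww}(G)\le d$ |
|---|---|
| 0 | linear time [10] |
| 1 | polynomial time [7], linear time [1] |
| 2 | open |
| 3 | **NP-complete** |
| 4 | NP-complete [2] |

*Table 1. Recognition of graphs of small twin-width. The new result is in bold.*

The central idea comes from the kernel lower bound of [7], where one-way constraints between consecutive columns are closed into a cycle of half-graphs. From [2] we take the plan of first proving hardness for an input that already has red edges. As there, we then simulate these edges by blowing up their endpoints and examining the first large part that a sequence creates. The simulation in [2] is designed for small red components and does not reach width 3, so we need a different one. Finally, our adjacency rule is a nearly linearly ordered variant of the rule defining the letter graphs of Petkovšek [12].

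## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$.

### 2.1 Graph theory

Graphs are finite, simple, and undirected. The closed neighborhood of $v$ in a graph $\Gamma$ is $N_\Gamma[v]$. A vertex $w$ *distinguishes* two vertices $u,u'$ if $w\notin\{u,u'\}$ and $w$ is adjacent to exactly one of them.

A *cycle of strict half-graphs* [7] has its vertices arranged in linearly ordered rows and cyclically ordered columns. A vertex is joined to the vertices of the next column that lie in strictly higher rows.

### 2.2 Contraction sequences and twin-width

A *trigraph* is a graph whose edges are colored black or red. We view a graph as a trigraph with no red edge. The *red degree* of a trigraph is the largest number of red edges incident to one vertex.

Let $\mathcal P$ be a partition of the vertices of a trigraph $T$. The *quotient* $T/\mathcal P$ has the parts of $\mathcal P$ as vertices. Two parts are joined by a black edge if all pairs between them are black edges, by no edge if all these pairs are non-edges, and by a red edge otherwise. A *contraction* replaces two parts by their union.

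A *partial $d$-sequence* is a sequence of partitions that starts from the singletons, proceeds by contractions, and has only quotients of red degree at most $d$. It is a *$d$-sequence* if it ends with a single part. A partial $d$-sequence from $T$ to $T/\mathcal P$ followed by a $d$-sequence of $T/\mathcal P$ is a $d$-sequence of $T$.

We use two immediate consequences of the definition.

**Observation 3.** *Let $\mathcal P$ be a partition of the vertices of a graph $G$.*

1. *If a vertex of a part $Y$ distinguishes two vertices of another part $X$, then $XY$ is a red edge of $G/\mathcal P$.*
2. *Restricting $\mathcal P$ to a set $W\subseteq V(G)$ gives a quotient of $G[W]$ whose red degree is at most that of $G/\mathcal P$.*

### 2.3 List of handled problems

> **Twin-Width 3**
> **Input:** A graph $G$.
> **Question:** Does $G$ have a 3-sequence?

> **Monotone SAT**
> **Input:** A monotone CNF formula $\varphi$.
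> **Question:** Is $\varphi$ satisfiable?

The second problem is NP-hard [9]. Indeed, in any CNF formula one can replace each literal $\neg x$ by a new variable $x'$ and add the clauses $x\vee x'$ and $\neg x\vee\neg x'$.

By adding variables and unit clauses on new variables, we may assume that $\varphi$ has at least three variables, a positive clause, and a negative clause. We also assume that every clause is a non-empty set of literals.

### 2.4 Organization of the rest of the paper

Section 3 gives an informal account of the reduction. Section 4 defines the graph $G$ and establishes its local properties. Section 5 replaces $G$ by a trigraph $H$. Section 6 analyzes the contraction sequences of $H$ and proves Theorems 1 and 2.

## 3 Outline of the reduction

In the composition of [7], a dominating set picks one row in each column of a cycle of strict half-graphs. The half-graphs impose inequalities between the chosen rows. As these inequalities run around a cycle, all the choices must agree.

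The same inequalities govern the contractions of this graph. Suppose that the lowest rows of each column have been merged into one part, so that these parts form a red cycle. A part can take in its next vertex at no cost only after a neighboring part has done so. These demands are circular. Some column must therefore go first, and carry a third red edge while the others catch up. This is the third red edge in the 3-sequence given in [7].

We make each row a clause. All parts on the main cycle will already have three red edges, so none of them can go first. The row of a clause makes a detour through one side column for each of its literals. A side column has two permanent red edges, and can go first if its third edge is available. A variable gadget makes this edge unavailable for one of the two literals of the variable. Thus a row can be contracted when one of its literals is true.

Two obstacles remain. First, a cycle of half-graphs can also be contracted from the middle, far from the variable gadgets. We prevent this by inserting *fillers* of two alternating types in each column of the main cycle. Merging fillers of different types would give a fourth red edge to a part of the main cycle. Two fillers of the same type are distinguished by four other vertices.

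Second, the input must be a graph, so the permanent red edges have to be created. We represent them by tall half-graphs. Once a long interval of one column is merged, the bound of 3 forces almost the same interval to be merged in the adjacent columns. The loss is additive at each step, so half-graphs of linear height suffice.

## 4 Construction

Fix a monotone formula $\varphi$ with variables $x_1,\dots,x_n$ and $k$ clauses. Set
$$N=2n,\qquad L=8N,\qquad m=12L .$$

### 4.1 The skeleton

The *skeleton* $\Gamma$ has *rim nodes* $s_1,\dots,s_N$, which form a cycle in this order, and *literal nodes* $t_1,\dots,t_N$. Indices are taken modulo $N$. Its other edges are $s_jt_j$ for $j\in[N]$ and $t_{2i-1}t_{2i}$ for $i\in[n]$. Rim nodes have degree 3 and literal nodes have degree 2.

The node $t_{2i-1}$ stands for the literal $x_i$, and $t_{2i}$ stands for $\neg x_i$. For a clause $C$, let $J(C)$ be the set of indices $j$ such that $t_j$ stands for a literal of $C$. By monotonicity, all members of $J(C)$ have the same parity. In particular, no two of them are consecutive modulo $N$.

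Every vertex $u$ of $G$ will have a *column* $c(u)\in V(\Gamma)$ and a *back-set* $B(u)\subseteq N_\Gamma[c(u)]$. Both are given in Table 2.

| Vertex | Column | Back-set |
|---|---|---|
| $s_j^h$ | $s_j$ | $\{s_{j-1}\}$ |
| $t_{2i-1}^h$ | $t_{2i-1}$ | $\{s_{2i-1}\}$ |
| $t_{2i}^h$ | $t_{2i}$ | $\{s_{2i},t_{2i-1}\}$ |
| $a_j$ | $s_j$ | $\{s_{j+1}\}$ |
| $b_j$ in an ordinary round | $s_j$ | $\{s_j,s_{j+1}\}$ |
| $b_j$ in a closing round | $s_j$ | $\{s_j,s_{j+1},t_j\}$ |
| $p_j$ | $s_j$ | $\{s_{j-1},s_j\}$ |
| $e_j$ | $s_j$ | $\{s_{j-1},s_j,s_{j+1}\}$ |
| $\ell_j$ | $t_j$ | $\{s_j,t_j\}$ |
| $f_j$ | $s_j$ | $\{s_j\}$ |
| $y_i$ | $t_{2i}$ | $\{t_{2i-1},t_{2i}\}$ |
| $z_i$ | $s_{2i}$ | $\{s_{2i-1},s_{2i},s_{2i+1},t_{2i}\}$ |

*Table 2. The vertices of $G$. Each round or row uses fresh copies of the vertices that it contains.*

### 4.2 The gadgets and the graph

**Seeds.** Each node $v$ of $\Gamma$ has a *group* $U_v=\{v^1,\dots,v^m\}$ of *seeds*.

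**Rounds.** A *round* is a list $a_1,b_1,a_2,b_2,\dots,a_N,b_N$ of new vertices, called *fillers*. A round is either *ordinary* or *closing*. The fillers of closing rounds are the *closing vertices*.

**Clause gadgets.** The *row* of a clause $C$ is a list of new vertices. For $j=1,\dots,N$ in turn, we append $p_j$ if $j\notin J(C)$, and we append $e_j,\ell_j,f_j$ if $j\in J(C)$.

**Variable gadgets.** Each variable $x_i$ has two vertices $y_i$ and $z_i$.

We list the vertices of $G$ in the following order.

1. The seeds, by increasing superscript, with ties broken arbitrarily.
2. The vertices $y_1,\dots,y_n$.
3. For each clause, four ordinary rounds followed by the row of the clause. The positive clauses come before the negative ones.
4. Four ordinary rounds.
5. The vertices $z_1,\dots,z_n$.
6. Eight closing rounds.

We write $w\to u$ when $w$ precedes $u$ in this list, with two exceptions. In each row, the pair formed by the first and last vertices is oriented from the last to the first. For each $i\in[n]$, the pair $y_i,z_i$ is oriented $z_i\to y_i$. Thus every pair of vertices has exactly one orientation.

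The edges of $G$ are defined by a single rule:
$$\text{if } w\to u, \text{ then } wu\in E(G)\iff c(w)\in B(u). \tag{1}$$

The graph has $O(n(n+k))$ vertices and can be built in polynomial time. Vertices whose columns are distinct and non-adjacent in $\Gamma$ are never adjacent. Let $M$ be the set of vertices that are not seeds.

### 4.3 Conflicts

Two vertices $u,w$ *conflict* if exactly one of the statements $c(u)\in B(w)$ and $c(w)\in B(u)$ holds. These are the pairs whose adjacency depends on their orientation. For $u\in M$, set
$$D(u)=\{w\in M : w\to u \text{ and } w \text{ conflicts with } u\}.$$
We will see that $D(u)$ consists of the vertices that should be contracted before $u$.

By Table 2, each group is an independent set, and two seeds conflict exactly when their columns are adjacent in $\Gamma$. The next lemma lists the other conflicts that we need.

**Lemma 4.**

1. *Every filler of column $s_j$ conflicts with every filler of column $s_{j+1}$.*
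2. *Every copy of $a_j$ conflicts with every copy of $\ell_j$, and with every vertex of $M$ in column $s_j$ that is not a copy of $a_j$.*
3. *Two vertices of a row conflict if and only if they are cyclically consecutive in that row. Hence the conflicting pairs of a row form a directed cycle.*
4. *The vertices of $M$ that conflict with $y_i$ are $z_i$, the copies of $\ell_{2i-1}$, and the closing copies of $b_{2i}$. In particular, $D(y_i)=\{z_i\}$.*

*Proof.* Conflicts only occur between equal or adjacent columns.

(1) The back-set of a filler of column $s_j$ contains $s_{j+1}$, while that of a filler of column $s_{j+1}$ does not contain $s_j$.

(2) We have $s_j,t_j\notin B(a_j)$, whereas $s_j$ is in the back-set of every other vertex mentioned.

(3) Since $J(C)$ has no consecutive indices, it suffices to check the following pairs. The pairs $p_jp_{j+1}$, $p_{j-1}e_j$, $e_j\ell_j$, $\ell_jf_j$, and $f_jp_{j+1}$ each satisfy exactly one of the two statements. The pairs $e_jf_j$ and $e_jp_{j+1}$ satisfy both, and $p_{j-1}f_j$ satisfies neither. The reversed pair of the row closes the directed cycle.

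(4) In column $t_{2i}$, the vertex $y_i$ and the copies of $\ell_{2i}$ all have $t_{2i}$ in their back-sets, so they do not conflict. Next, $t_{2i-1}\in B(y_i)$ and $t_{2i}\notin B(\ell_{2i-1})$. Finally, $s_{2i}\notin B(y_i)$, so $y_i$ conflicts with a vertex of column $s_{2i}$ exactly when the back-set of that vertex contains $t_{2i}$. ∎

### 4.4 Distinguishing pairs of vertices

The *trace* of a vertex is the set of rim nodes in its back-set. The following lemma will exclude all unintended contractions.

**Lemma 5.** *Let $u,u'$ be distinct vertices of $G$ that are not two seeds of the same group. Up to exchanging $u$ and $u'$, one of the following holds.*

- **(a)** *Four closing vertices distinguish $u$ and $u'$.*
- **(b)** *Both vertices are in $M$, and their traces differ.*
- **(c)** *Both vertices are in $M$, and they are distinguished by four fillers $w$ that satisfy $u\in D(w)$.*
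- **(d)** *The vertex $u$ is a seed, $u'\in M$, $c(u)=c(u')$, and at least $m/2$ seeds distinguish $u$ and $u'$.*

*Proof.* **Different columns.** Assume that $c(u)\ne c(u')$. If both vertices are closing, then (b) holds, because the sets $\{s_{j+1}\}$ and $\{s_j,s_{j+1}\}$ for $j\in[N]$ are pairwise distinct. So assume that $u$ is not closing.

Suppose that $u'$ is not in the last four closing rounds. Each of these rounds has a vertex whose back-set contains exactly one of $c(u)$ and $c(u')$. Indeed, if one of these two nodes is a rim node $s_{j+1}$, take $a_j$. Otherwise both are literal nodes, and we take $b_j$, where $c(u)=t_j$. By (1), this vertex distinguishes $u$ and $u'$, which gives (a).

Suppose now that $u'$ is in the last four closing rounds. Let $j$ be such that $c(u)\in\{s_j,t_j\}$. In each of the first four closing rounds, $u$ is adjacent to $b_j$ and not to $a_j$. The vertex $u'$ is adjacent to both or to neither, since they precede it and have the same column. So one of them distinguishes $u$ and $u'$, which again gives (a).

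**Two vertices of $M$ in the same column.** Let this column be $s_j$ or $t_j$, and let $u$ precede $u'$ in the list. Assume that their traces are equal, since otherwise (b) holds. By Table 2, there are three possibilities:

- $u$ and $u'$ are two copies of $a_j$ or two copies of $b_j$;
- they belong to two different rows;
- $u$ is a copy of $e_j$ and $u'=z_{j/2}$.

In the first case, copies of $a_{j-1},b_{j-1},a_{j+1},b_{j+1}$ lie between $u$ and $u'$. In the other two cases, four copies of $a_j$ lie between them. By Lemma 4(1) and (2), each of these four fillers $w$ conflicts with both $u$ and $u'$. Moreover $u\to w\to u'$, so $u\in D(w)$.

By (1), $w$ is adjacent to $u$ exactly when $c(u')=c(u)\in B(w)$, and to $u'$ exactly when $c(w)\in B(u')$. As $w$ conflicts with $u'$, exactly one of these holds. This gives (c).

**A seed and a vertex of $M$ in the same column.** Let $u=v^h$ and $u'\in M$ with $c(u')=v$. If $v\in B(u')$, the other $m-1$ seeds of $U_v$ are adjacent to $u'$ and not to $u$.

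Otherwise $v=s_j$ for some $j$, and $u'$ is a copy of $a_j$. Then $u'$ has no neighbor in $U_{s_{j-1}}\cup U_{t_j}$. However, $u$ is adjacent to $s_{j-1}^{h'}$ for every $h'<h$, and to $t_j^{h'}$ for every $h'>h$. In both cases $m-1\ge m/2$ seeds distinguish $u$ and $u'$, which gives (d). ∎

## 5 The seeds force a red skeleton

Let $H$ be the trigraph obtained from $G$ by contracting each group $U_v$ to a single vertex, which we also call $v$. Its vertex set is $V(\Gamma)\cup M$.

Let $vw\in E(\Gamma)$. For any $h<m$ we have $v^h\to w^{h+1}$ and $w^h\to v^{h+1}$. Since the seeds of these two groups conflict,
$$\text{exactly one of } v^hw^{h+1} \text{ and } w^hv^{h+1} \text{ is an edge of } G. \tag{2}$$
Hence $H$ has the following description:

- its red edges are exactly the edges of $\Gamma$, and it has no black edge between two nodes;
- each $u\in M$ is joined by black edges to exactly the nodes in $B(u)$;
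- $H[M]=G[M]$.

**Lemma 6.** *There is a partial 3-sequence from $G$ to $H$.*

*Proof.* Go through the seeds of superscript at least 2 in the order of the list, and merge each seed $v^h$ into the part containing $v^1$. Consider any stage, and a vertex $u$ that has superscript at least 2 or lies in $M$, and is not yet merged. It comes after all vertices of the part containing $v^1$. By (1), it is adjacent to all of them or to none. Thus red edges only join parts containing $v^1$ and $w^1$ with $vw\in E(\Gamma)$. The red degree is at most 3. ∎

**Lemma 7.** *If $G$ has a 3-sequence, then so does $H$. Moreover, $G$ has no 2-sequence.*

*Proof.* Fix a 3-sequence of $G$. Call a part *wide* if it contains two seeds $v^\alpha,v^\beta$ of the same group with $\beta-\alpha\ge L$. The final part is wide. Let $\mathcal P$ be the first partition of the sequence that has a wide part.

**Claim 1.** *Every part of $\mathcal P$ is a singleton of $M$ or is contained in a group.*

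Suppose not, and consider the first contraction that violates this property. Just before it, the vertices of $M$ are singletons, and every other part is contained in a group. No part is wide, so every part has at most $L$ vertices.

The contraction merges parts $X\ni u$ and $X'\ni u'$, where $u,u'$ are not seeds of the same group. We apply Lemma 5.

In cases (a) and (c), four singleton parts other than $X$ and $X'$ distinguish $u$ and $u'$. In case (b), some rim node $s$ belongs to exactly one of $B(u)$ and $B(u')$, so all of $U_s$ distinguishes $u$ and $u'$. Thus in cases (b) and (d), at least $m/2=6L$ seeds distinguish $u$ and $u'$. They meet at least six parts, hence at least four parts other than $X$ and $X'$.

In every case, $X\cup X'$ has at least four red neighbors by Observation 3(1). This contradiction proves the claim.

**Claim 2.** *Let a part $X\in\mathcal P$ contain $v^\alpha$ and $v^\beta$ with $\beta-\alpha\ge2$, and let $vw\in E(\Gamma)$. Then $\{w^h:\alpha<h<\beta\}$ meets at most three parts of $\mathcal P$. If $v$ is a rim node, this set is contained in one part.*

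For $\alpha<h<\beta$ we have $v^\alpha\to w^h\to v^\beta$, and $w^h$ conflicts with the seeds of $U_v$. Therefore $w^h$ distinguishes $v^\alpha$ and $v^\beta$. By Claim 1 its part is not $X$, so its part is a red neighbor of $X$. This proves the first assertion.

Again by Claim 1, different neighbors $w$ of $v$ yield different red neighbors of $X$. A rim node has three neighbors, each of which yields at least one. So each yields exactly one, and the claim follows.

We next find a rim node $s$ and a part of $\mathcal P$ containing $s^\alpha,s^\beta$ with
$$\beta-\alpha\ge 2N+1 .$$
If the wide part lies in the group of a rim node, it will do. Otherwise it lies in some $U_{t_j}$. By Claim 2, at least $L-1$ seeds of $U_{s_j}$ are then covered by three parts. One of these parts contains two seeds whose superscripts differ by at least $(L-1)/3-1\ge 2N+1$.

Every node $w$ of $\Gamma$ is the end of a walk from $s$ that has some length $r\in[N]$ and whose other nodes all lie on the rim. For $w=s$, take a walk of length 2. Applying Claim 2 along this walk shows that
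$$\{w^h:\alpha+r\le h\le\beta-r\}$$
is contained in one part. Set $h=\alpha+N$. Then $w^h$ and $w^{h+1}$ lie in the same part of $\mathcal P$ for every node $w$.

Let $W=M\cup\{w^h,w^{h+1}:w\in V(\Gamma)\}$. By Claim 1, the restriction of $\mathcal P$ to $W$ consists of the singletons of $M$ and the pairs $\{w^h,w^{h+1}\}$. By (1) and (2), the corresponding quotient of $G[W]$ is $H$.

Restrict $\mathcal P$ and all later partitions to $W$, and discard repetitions. By Observation 3(2), this is a 3-sequence of $H$. Since $H$ has red degree 3, the same observation shows that $G/\mathcal P$ has red degree 3. So no 3-sequence of $G$ is a 2-sequence. ∎

## 6 Contraction sequences of the trigraph

### 6.1 Absorptions

For $A\subseteq M$ and $v\in V(\Gamma)$, set
$$F_v=\{v\}\cup\{u\in A: c(u)=v\}.$$
Let $H_A$ be the quotient of $H$ whose parts are the sets $F_v$ and the singletons of $M\setminus A$. Thus $H_\emptyset=H$.

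The vertices of $A$ are *absorbed*. The *absorption* of $u\in M\setminus A$ is the contraction of $\{u\}$ with $F_{c(u)}$. A vertex $w\in M\setminus A$ is *pending at $v$* if $w\in D(u)$ for some absorbed vertex $u$ of column $v$.

**Lemma 8.** *The red edges of $H_A$ are the pairs $F_vF_{v'}$ with $vv'\in E(\Gamma)$, and the pairs $F_v\{w\}$ with $w$ pending at $v$.*

*Proof.* If $vv'\in E(\Gamma)$, then the red edge $vv'$ makes $F_vF_{v'}$ red. If $v$ and $v'$ are distinct and non-adjacent, there is no edge between $F_v$ and $F_{v'}$. There is no red edge between two singletons of $M$.

Let $w\in M\setminus A$. The pair $F_v\{w\}$ is red exactly when $w$ distinguishes $v$ from some $u\in F_v\cap A$. Recall that $w$ is adjacent to $v$ exactly when $v\in B(w)$. If $u\to w$, the same condition determines whether $w$ is adjacent to $u$. If $w\to u$, then $w$ is adjacent to $u$ exactly when $c(w)\in B(u)$. Hence $w$ distinguishes $v$ and $u$ if and only if $w\in D(u)$. ∎

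In particular, whenever $H_A$ has red degree at most 3, the following hold.

- **(R)** No vertex is pending at a rim node. Equivalently, $D(u)\subseteq A$ for every absorbed vertex $u$ whose column is a rim node.
- **(L)** At most one vertex is pending at each literal node.

**Lemma 9.** *Suppose that $A$ contains no closing vertex and that $H_A$ has red degree at most 3. Then every contraction in $H_A$ that keeps the red degree at most 3 is an absorption.*

*Proof.* Represent each part $F_v$ by the seed $v^1$, and each singleton of $M\setminus A$ by its vertex. The neighbors of $v^1$ in $M$ are the same in $G$ as those of $v$ in $H$. Apply Lemma 5 to the representatives $u,u'$ of the two contracted parts.

In case (a), the four closing vertices are singleton parts. They all become red neighbors of the new part.

In case (b), the new part is $\{u,u'\}$, and some rim node $s$ distinguishes $u$ and $u'$. The part $F_s$ keeps its three red neighbors from $\Gamma$ and gains a fourth.

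In case (c), $u$ is not absorbed. Each of the four fillers $w$ has a rim node as its column and satisfies $u\in D(w)$. By (R), none of them is absorbed. They all become red neighbors of the new part.

Only case (d) remains, and in that case the contraction is an absorption. ∎

### 6.2 The construction has twin-width at most 4

**Lemma 10.** *A 4-sequence of $H$ can be computed in polynomial time. If $\varphi$ is satisfiable, then $H$ has a 3-sequence.*

*Proof.* Fix a truth assignment, and choose one literal in each clause. We absorb the vertices of $M$ in the order of the list, with two changes.

- If $x_i$ is false, we postpone $y_i$ until just after $z_n$.
- In each row, we start at the vertex $\ell_j$ of the chosen literal and follow the directed cycle of the row. The row then ends at $e_j$.

Consider the moment when a vertex $u$ is absorbed. By Lemma 4(3) and (4), a vertex of $D(u)$ can be unabsorbed only in the following three situations.

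1. We have $u=y_i$ and $x_i$ is true. Then $z_i$ is pending at $t_{2i}$ until it is absorbed.
2. The vertex $u$ is a copy of $\ell_{2i-1}$ and $x_i$ is false. Then $y_i$ is pending at $t_{2i-1}$ until it is absorbed.
3. The vertex $u$ is the copy of $\ell_j$ that starts a row. Then the vertex $e_j$ of this row is pending at $t_j$ until the row is finished.

Here we use that $y_i\notin D(z_i)$, and that the postponed vertices are absorbed before the closing rounds.

Thus nothing is ever pending at a rim node, and each vertex is pending at no more than one node. The first two situations contribute at most one pending vertex to each node standing for a false literal, and none to the other nodes. The third contributes at most one pending vertex at a time, at the node of a chosen literal.

By Lemma 8, the red degree is always at most 4. If the assignment satisfies $\varphi$ and all chosen literals are true, it is always at most 3.

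We reach $H_M$, which is $\Gamma$ with all its edges red. For each $i$, contract $t_{2i-1}$ with $t_{2i}$, and then contract the resulting vertex with $s_{2i-1}$. The red degree stays at most 3, and a red cycle remains. Contracting its edges one at a time completes the sequence. ∎

### 6.3 Correctness

**Lemma 11.** *If $H$ has a 3-sequence, then $\varphi$ is satisfiable.*

*Proof.* By Lemma 9, the sequence performs only absorptions as long as no closing vertex has been absorbed. It ends with a single part, so it eventually absorbs a closing vertex. We consider the sequence up to and including this step. Conditions (R) and (L) hold throughout.

Any two successive fillers of the list conflict, by Lemma 4(1) and (2). Hence, by (R), the fillers are absorbed in the order of the list. In particular, all fillers of ordinary rounds get absorbed.

Let $w^*$ be the first filler of the second round after the row of the last positive clause. We define an assignment by
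$$x_i \text{ is true} \iff y_i \text{ is absorbed before } w^* .$$

Let $C$ be a clause. Each vertex of its row in a column $s_j$ belongs to $D(a)$, where $a$ is the next copy of $a_j$. By (R), some vertex of the row gets absorbed. Consider the stage just after the first such absorption.

By Lemma 4(3), the predecessor of the absorbed vertex on the directed cycle of the row is now pending. By (R), the absorbed vertex must therefore be $\ell_j$ for some $j\in J(C)$. Its predecessor $e_j$ is pending at $t_j$, and (L) gives
$$e_j \text{ is the only vertex pending at } t_j . \tag{3}$$

Let $a^-$ and $a^+$ be the copies of $a_j$ in the rounds immediately before and after the row. By Lemma 4(2), we have $a^-\in D(\ell_j)$ and $e_j\in D(a^+)$. At the stage under consideration, $a^-$ is thus absorbed by (3), whereas $a^+$ is not absorbed by (R).

**The clause $C$ is positive.** Write $j=2i-1$. By Lemma 4(4), $y_i\in D(\ell_j)$, so (3) shows that $y_i$ is already absorbed. The filler $a^+$ precedes $w^*$, so $w^*$ is not yet absorbed. Hence $x_i$ is true, and $C$ is satisfied.

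**The clause $C$ is negative.** Write $j=2i$. The filler $w^*$ precedes $a^-$, so it is already absorbed. By Lemma 4(2), $a^+\in D(z_i)$, so $z_i$ is not absorbed by (R). If $y_i$ were absorbed, then $z_i\in D(y_i)$ would be pending at $t_j$, contradicting (3). Hence $y_i$ was not absorbed before $w^*$. So $x_i$ is false, and $C$ is satisfied. ∎

*Proof of Theorem 2.* The graph $G$ of Section 4 has the required size. Lemmas 6 and 10 give a 4-sequence of $G$ in polynomial time, and a 3-sequence when $\varphi$ is satisfiable. Conversely, if $G$ has a 3-sequence, then $\varphi$ is satisfiable by Lemmas 7 and 11. Finally, $\mathrm{tww}(G)\ge3$ by Lemma 7. ∎

**Theorem 1 (restated).** *Deciding whether a graph has twin-width at most 3 is NP-complete, even if a 4-sequence of the graph is given.*

*Proof.* A 3-sequence has polynomial size and can be checked in polynomial time, so the problem is in NP. Hardness follows from Theorem 2 and the NP-hardness of Monotone SAT. ∎

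## References

[1] J. Ahn, H. Jacob, N. Köhler, C. Paul, A. Reinald, and S. Wiederrecht. Twin-width one. STACS 2025.

[2] P. Bergé, É. Bonnet, and H. Déprés. Deciding twin-width at most 4 is NP-complete. ICALP 2022.

[3] B. Bergougnoux, J. Gajarský, G. Guśpiel, P. Hliněný, F. Pokrývka, and M. Sokołowski. Sparse graphs of twin-width 2 have bounded tree-width. ISAAC 2023.

[4] T. Biedl, T. LaGrange, and S. Spirkl. The twin-width of graphs of bounded VC-dimension. arXiv:2606.21640, 2026.

[5] É. Bonnet and Y. Chang. Graphs of twin-width at most 2 have bounded mim-width. arXiv:2611.39623, 2026.

[6] É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, and R. Watrigant. Twin-width III: Max Independent Set, Min Dominating Set, and Coloring. ICALP 2021.

[7] É. Bonnet, E. J. Kim, A. Reinald, S. Thomassé, and R. Watrigant. Twin-width and polynomial kernels. *Algorithmica* 84, 2022.

[8] É. Bonnet, E. J. Kim, S. Thomassé, and R. Watrigant. Twin-width I: tractable FO model checking. *Journal of the ACM* 69, 2022.

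[9] E. M. Gold. Complexity of automaton identification from given data. *Information and Control* 37, 1978.

[10] M. Habib and C. Paul. A simple linear time algorithm for cograph recognition. *Discrete Applied Mathematics* 145, 2005.

[11] I. Heinrich, M. Lichter, K. Pakhomenko, and S. Raßmann. Weisfeiler-Leman on graphs of small twin-width. arXiv:2601.05892, 2026.

[12] M. Petkovšek. Letter graphs and well-quasi-order by induced subgraphs. *Discrete Mathematics* 244, 2002.
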